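\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label=(\roman*),leftmargin=2.5em}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{pop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\hp}{\tfrac{\pi}{2}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arsinh}{arsinh}

\title{A short proof of Bonnet--Myers rigidity for globally hyperbolic Lorentzian length spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
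Beran showed that a globally hyperbolic Lorentzian length space with global timelike curvature bounded below by $-1$ and a distance realizer of length $\pi$ is, under some further hypotheses, a warped product $(-\frac\pi2,\frac\pi2)\times_{\cos}S$. We give a short proof of this theorem. Triangle comparison is used once, to compute the time separation between a point and the realizer, and everything else is deduced from the resulting formula. No angles, asymptotes or limit curves are needed. As a by-product, two of the hypotheses can be dropped: timelike geodesic prolongation and properness of the background metric.
\vspace{1em}

\noindent\emph{Keywords:} Lorentzian length spaces, timelike curvature bounds, maximal diameter, warped products
\medskip

\noindent\emph{MSC2020:} 53C50, 53C23, 53B30
\end{abstract}

\tableofcontents

\section{Introduction}

Among complete Riemannian manifolds of sectional curvature at least $1$, only the unit sphere attains the Bonnet--Myers bound $\pi$ for the diameter. Cheng \cite{Cheng} extended this to lower Ricci bounds. For Alexandrov spaces there are more extremal examples, namely the spherical suspensions.

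In Lorentzian signature, suspensions appear already in the smooth case. Andersson, Galloway and Howard \cite[Thm.\ 4.1]{AGH} proved that a connected globally hyperbolic $n$-dimensional spacetime with $\mathrm{Ric}(v,v)\geq n-1$ for unit timelike $v$ is a warped product over $(-\frac\pi2,\frac\pi2)$ with warping function $\cos$ as soon as it contains a maximizing geodesic of length $\pi$. For the Lorentzian length spaces of Kunzinger and S\"amann \cite{KS}, the diameter bound under timelike curvature $\geq-1$ is due to Beran, Napper and Rott \cite[Thm.\ 4.11]{BNR}. They exclude one-dimensional spaces by the following condition:
\begin{equation}\label{eq:ND}\tag{ND}
\text{if $x\ll z$, some $y$ with $x\ll y\ll z$ satisfies }\tau(x,y)+\tau(y,z)<\tau(x,z).
\end{equation}
In other words, $x$ and $z$ belong to a non-degenerate timelike triangle $\Delta(x,y,z)$. The equality case was settled by Beran \cite[Prop.\ 5.5, Thm.\ 5.6]{Beran}. We give a new proof of his theorem, in the following form.

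\begin{mainthm}
Suppose that $X$ is a connected, globally hyperbolic, regularly localizable Lorentzian length space which satisfies \eqref{eq:ND} and has global timelike curvature bounded below by $-1$. Let $\gamma:(-\frac\pi2,\frac\pi2)\to X$ be a distance realizer parametrized by $\tau$-arclength.

Then $I(\gamma)=X$, and for some proper, strictly intrinsic metric space $S$ there is a homeomorphism $f:(-\frac\pi2,\frac\pi2)\times_{\cos}S\to X$ preserving $\tau$ and $\leq$. This warped product is itself a path-connected, globally hyperbolic, regularly localizable Lorentzian length space.
\end{mainthm}

In \cite{Beran} it is also assumed that the metric $d$ of $X$ is proper and that timelike geodesics can be prolonged. The second assumption rules out timelike boundaries, such as that of the strip $(-\frac\pi2,\frac\pi2)\times_{\cos}[0,1]$. We need neither.

The proof in \cite{Beran} is modelled on the splitting theorem of Beran, Ohanyan, Rott and Solis \cite{BORS}. It uses two Alexandrov lemmas to stack comparison triangles along $\gamma$, constructs asymptotes as limit curves, controls them by the continuity of angles, and then shows that they are pairwise parallel. Our argument has four steps.
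\begin{enumerate}[label=\arabic*.]
\item Moving a vertex of a triangle to either end of $\gamma$ gives two inequalities, which are compatible only if both are equalities. They say that $\cos\tau(p,\gamma(s))$ is a linear combination of $\sin s$ and $\cos s$ wherever $p\ll\gamma(s)$.
\item This formula gives $\tau\leq\pi$, and then $I(\alpha)=X$ for \emph{every} realizer $\alpha$ of length $\pi$. Thus the global statement comes before any construction.
\item Compactness of causal diamonds gives such a realizer through each point.
\item For two such realizers, the formula of Step 1 can be read from either side. Comparing the two readings gives the time separation of the warped product, so parallelism needs no separate proof.
\end{enumerate}

Several ingredients have predecessors. The conclusion of Step 1 is essentially Beran's stacking principle \cite[Prop.\ 4.7]{Beran}, although the proof is different. Its input, Lemma \ref{lem:comp}, is a finite form of the description of curvature bounds by convexity of the modified time separation \cite{BKR}, which also underlies the almost-splitting theorem of \cite{GGMOWZ}. Playing the two ends of a line against each other to obtain an affine function is the classical mechanism of splitting theorems; see \cite[Sec.\ 10.5]{BBI} and, for warped products, \cite{AB}. From \cite{Beran} we take the idea of using the diameter bound to show $I(\gamma)=X$, and that of deriving the triangle inequality in $S$ from the transitivity of $\leq$. Our final check of the axioms for the warped product is also close to the one given there. None of these results is used in the proof, which quotes only the basic facts from \cite{KS} listed in Proposition \ref{pop:basic}.

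Sections \ref{sec:prelim} and \ref{sec:warped} fix the definitions. Steps 1--3 are carried out in Section \ref{sec:lines}, and Step 4 in Section \ref{sec:proof}.

\subsection*{Notation and conventions}

We write $B=(-\frac\pi2,\frac\pi2)$, and $x<y$ means $x\leq y$ and $x\neq y$. Timelike and causal diamonds are denoted by $I(x,y)$ and $J(x,y)$. For a curve $\gamma$ we put $I(\gamma)=I^+(\gamma)\cap I^-(\gamma)$. For timelike related $x,y$ we abbreviate $|xy|=\max\{\tau(x,y),\tau(y,x)\}$. Curves are future directed. Other curvature bounds $K<0$ reduce to $K=-1$ by rescaling $\tau$. References to \cite{Beran} use the numbering of the arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lorentzian length spaces}

We use the terminology of \cite{KS}. A \emph{Lorentzian pre-length space} is a metric space $(X,d)$ with a preorder $\leq$, a transitive relation $\ll$ contained in $\leq$, and a lower semicontinuous function $\tau:X\times X\to[0,\infty]$. One requires that $\tau(x,y)>0$ exactly if $x\ll y$, and that $\tau(x,z)\geq\tau(x,y)+\tau(y,z)$ for $x\leq y\leq z$. In particular, the sets $I^\pm(x)$ are open.

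\emph{Causal} and \emph{timelike} curves are non-constant locally Lipschitz curves which are increasing for $\leq$ and $\ll$, respectively. The \emph{$\tau$-length} of a causal curve is the infimum, over all partitions, of the sum of the time separations of consecutive points. A \emph{(distance) realizer} is a causal curve along which $\tau$ is additive. We parametrize realizers without constant pieces. If $x<y<z$ and $\tau(x,z)=\tau(x,y)+\tau(y,z)$, then realizers from $x$ to $y$ and from $y$ to $z$ concatenate to a realizer.

An open set $\Omega$ is a \emph{regular localizing neighbourhood} if the following hold.
\begin{enumerate}[label=(L\arabic*),leftmargin=3em]
\item Causal curves in $\Omega$ have uniformly bounded $d$-length.
\item Both $I^+(y)$ and $I^-(y)$ meet $\Omega$ for every $y\in\Omega$.
\item Any $x<y$ in $\Omega$ are joined by a causal curve of maximal $\tau$-length within $\Omega$. These maximal lengths form a continuous, finite time separation function on $\Omega$.
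\item For $x\ll y$ this curve is timelike, and it is strictly longer than every causal curve from $x$ to $y$ in $\Omega$ that has a null segment.
\end{enumerate}
A \emph{regularly localizable Lorentzian length space} is a Lorentzian pre-length space covered by such sets in which $\leq$ is locally closed, points $x<y$ (resp.\ $x\ll y$) are joined by causal (resp.\ timelike) curves, and $\tau$ is the supremum of the $\tau$-lengths of connecting causal curves. It is \emph{globally hyperbolic} if causal diamonds are compact and the causal curves in any compact set have uniformly bounded $d$-length. The latter condition excludes closed causal curves, so $\leq$ is then antisymmetric.

\begin{pop}[{\cite[Thms.\ 3.18, 3.28, 3.30]{KS}}]\label{pop:basic}
In a globally hyperbolic, regularly localizable Lorentzian length space, $\tau$ is finite and continuous, any two points $x<y$ are joined by a realizer, and every realizer between timelike related points is timelike.
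\end{pop}

\subsection{Timelike curvature bounds}

The model space $\AdS$ of curvature $-1$ is the universal cover of the quadric $\{v\in\R^3:\langle v,v\rangle=-1\}$, where $\langle\cdot,\cdot\rangle$ has signature $(-,-,+)$. Let $\bar\tau$ be its time separation. In the quadric, unit speed timelike geodesics have the form $s\mapsto v\cos s+w\sin s$, and
\begin{equation}\label{eq:quadric}
\cos\bar\tau(\bar x,\bar y)=-\langle\bar x,\bar y\rangle\qquad\text{if }0<\bar\tau(\bar x,\bar y)<\pi .
\end{equation}
A \emph{timelike triangle} consists of points $x\ll y\ll z$ and three realizers joining them. If $\tau(x,z)<\pi$, there is a \emph{comparison triangle} in $\AdS$ with the same side lengths. Each point $p$ on a side has a comparison point $\bar p$, which divides the corresponding side into the same lengths.

\begin{dfn}[\cite{KS,BNR}]
A space as in Proposition \ref{pop:basic} has \emph{global timelike curvature bounded below by $-1$} if $\tau(p,q)\leq\bar\tau(\bar p,\bar q)$ for all points $p,q$ on the sides of any timelike triangle with $\tau(x,z)<\pi$.
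\end{dfn}

The general definition also asks for continuity of $\tau$ and existence of realizers, which are automatic here. \emph{From now on, $X$ is a globally hyperbolic, regularly localizable Lorentzian length space with global timelike curvature bounded below by $-1$.} All our hypotheses are invariant under time reversal.

\begin{lem}[Comparison inequality]\label{lem:comp}
Let $x\ll m\ll z$, put $\lambda=\tau(x,m)$ and $\mu=\tau(m,z)$, and assume $\tau(x,z)=\lambda+\mu<\pi$. If $p\in I(x,z)$ is timelike related to $m$, then
\[
\sin(\lambda+\mu)\cos|pm|\;\geq\;\sin\mu\,\cos|px|+\sin\lambda\,\cos|pz| .
\]
\end{lem}
\begin{proof}
Take a timelike triangle with vertices $x,p,z$ whose longest side passes through $m$. In the quadric, the comparison points satisfy
\[
\sin(\lambda+\mu)\,\bar m=\sin\mu\;\bar x+\sin\lambda\;\bar z .
\]
The curvature bound gives $0<|pm|\leq|\bar p\bar m|<\pi$, hence $\cos|pm|\geq\cos|\bar p\bar m|$. Now take the scalar product of the displayed identity with $-\bar p$ and use \eqref{eq:quadric}.
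\end{proof}

\section{Lorentzian warped products}\label{sec:warped}

Conformal time $\eta(t)=\int_0^t\frac{du}{\cos u}=\arsinh(\tan t)$ is an odd, increasing homeomorphism $B\to\R$. For $s,t\in B$ and $r\geq0$ put
\[
\Phi_r(s,t)=\sin s\sin t+\cos s\cos t\cosh r\;\geq\;\cos(t-s).
\]
Since $\cosh\eta=1/\cos$ and $\sinh\eta=\tan$, we have
\begin{equation}\label{eq:null}
1-\Phi_r(s,t)=\cos s\cos t\,\big(\cosh(\eta(t)-\eta(s))-\cosh r\big).
\end{equation}
So we may define
\[
\ell_r(s,t)=\begin{cases}\arccos\Phi_r(s,t)&\text{if }\eta(t)-\eta(s)\geq r,\\ 0&\text{otherwise.}\end{cases}
\]
Note that $\ell_r(s,t)>0$ exactly if $\eta(t)-\eta(s)>r$, and that in this case $s$, $t$ and $\ell_r(s,t)$ determine $r$. For $s<t$ we have $\ell_r(s,t)\leq t-s$, with equality exactly if $r=0$.

\begin{dfn}\label{def:warped}
For a metric space $(S,d_S)$, the \emph{warped product} $B\times_{\cos}S$ is the set $B\times S$ with
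\begin{align*}
(s,\alpha)\leq(t,\beta)&\iff\eta(t)-\eta(s)\geq d_S(\alpha,\beta),\\
\tau\big((s,\alpha),(t,\beta)\big)&=\ell_{d_S(\alpha,\beta)}(s,t),
\end{align*}
and with $\ll$ given by $\tau>0$. Its metric is $D=\sqrt{(g(t)-g(s))^2+d_S(\alpha,\beta)^2}$, where $g:B\to\R$ is any fixed increasing homeomorphism, for instance $g=\eta$.
\end{dfn}

This is the definition of \cite{Beran} written out. Indeed, the map $(t,x)\mapsto(\sin t,\cos t\cosh x,\cos t\sinh x)$ identifies the spacetime $(B\times\R,-dt^2+\cos^2t\,dx^2)$ with a timelike diamond in $\AdS$. By \eqref{eq:quadric}, the formulas above are its causal relation and time separation between $(s,0)$ and $(t,d_S(\alpha,\beta))$. Lorentzian warped products over metric spaces were introduced in \cite{AGKS}.

\section{Lines}\label{sec:lines}

\subsection{The time separation from a line}

\begin{dfn}
A \emph{line} is a continuous map $\gamma:B\to X$ with $\tau(\gamma(s),\gamma(t))=t-s$ for all $s<t$.
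\end{dfn}

The curve $\gamma$ in the main theorem is a line. The next proposition says that a line and a point can always be placed in $B\times_{\cos}\R$, as $s\mapsto(s,0)$ and $(T,\rho)$.

\begin{pop}[Point and line]\label{pop:line}
Let $\gamma$ be a line and $p\in I(\gamma)$. There are numbers $T=T_\gamma(p)\in B$ and $\rho=\rho_\gamma(p)\geq0$ such that:
\begin{enumerate}
\item $\sup_s\tau(\gamma(s),p)=\hp+T$ and $\sup_s\tau(p,\gamma(s))=\hp-T$;
\item $\tau(\gamma(s),p)=\ell_\rho(s,T)$ and $\tau(p,\gamma(s))=\ell_\rho(T,s)$ for all $s\in B$;
\item $\gamma(s)\leq p\iff\eta(s)\leq\eta(T)-\rho$, and $p\leq\gamma(s)\iff\eta(s)\geq\eta(T)+\rho$.
\end{enumerate}
\end{pop}
\begin{proof}
Call the two suprema in (i) $\tau_-$ and $\tau_+$. By monotonicity they are the limits as $s\to-\frac\pi2$ and $s\to\frac\pi2$, respectively. Both are positive, and $\tau_-+\tau_+\leq\pi$ by the reverse triangle inequality. Put $u(s)=\cos|p\gamma(s)|$ whenever $\gamma(s)$ is timelike related to $p$.

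Let $\gamma(a)\ll p\ll\gamma(b)$. For $a'<a$ and $b'>b$ in $B$, Lemma \ref{lem:comp} gives
\begin{align*}
\sin(b'-a)\,u(b)&\geq\sin(b'-b)\,u(a)+\sin(b-a)\,u(b'),\\
\sin(b-a')\,u(a)&\geq\sin(b-a)\,u(a')+\sin(a-a')\,u(b).
\end{align*}
Letting $b'\to\frac\pi2$ and $a'\to-\frac\pi2$, we get the first two inequalities in
\begin{equation}\label{eq:key}
\cos\tau_+\;\leq\;\frac{u(b)\cos a-u(a)\cos b}{\sin(b-a)}\;\leq\;\cos(\pi-\tau_-)\;\leq\;\cos\tau_+ .
\end{equation}
The third holds because $0<\tau_+\leq\pi-\tau_-<\pi$. So equality holds throughout. In particular $\tau_-+\tau_+=\pi$, which is (i) with $T=\frac\pi2-\tau_+$. As $\cos\tau_+=\sin T$, the first equality in \eqref{eq:key} can be rewritten as
\[
\frac{u(b)-\sin T\sin b}{\cos b}=\frac{u(a)-\sin T\sin a}{\cos a}.
\]
Since $a$ and $b$ vary independently, both sides equal a constant $C$. By (i) and the reverse triangle inequality,
\begin{equation}\label{eq:upper}
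0<\tau(p,\gamma(b))\leq b-T,\qquad 0<\tau(\gamma(a),p)\leq T-a .
\end{equation}
Hence $u(b)\geq\cos(b-T)$, that is, $C\geq\cos T$. Define $\rho\geq0$ by $C=\cos T\cosh\rho$. Then $u(s)=\Phi_\rho(T,s)$ wherever $u$ is defined.

It remains to locate the light cone of $p$ on $\gamma$. The set $\{b:p\ll\gamma(b)\}$ is an interval $(b_0,\frac\pi2)$, and $b_0\geq T$ by \eqref{eq:upper}. As $b\searrow b_0$ we have $\tau(p,\gamma(b))\to\tau(p,\gamma(b_0))=0$, so $\Phi_\rho(T,b_0)=1$. By \eqref{eq:null}, $\eta(b_0)=\eta(T)+\rho$. This proves $\tau(p,\gamma(s))=\ell_\rho(T,s)$ for all $s$. If $p\leq\gamma(s)$, then $p\ll\gamma(b)$ for all $b>s$, so $s\geq b_0$. Conversely, for $b>b_0$ the compact set $J(p,\gamma(b))$ contains $\gamma((b_0,b])$, so $p\leq\gamma(b_0)$. The statements about the past of $p$ follow in the same way.
\end{proof}

\begin{cor}\label{cor:T}
Let $\gamma$ be a line.
\begin{enumerate}
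\item $T_\gamma$ is continuous on $I(\gamma)$, $T_\gamma(\gamma(s))=s$, and $\tau(x,y)\leq T_\gamma(y)-T_\gamma(x)$ for all $x\leq y$ in $I(\gamma)$.
\item For all $a,c\in B$ there is $b\in B$ such that every $x\in I(\gamma)$ with $\gamma(a)\leq x$ and $T_\gamma(x)\leq c$ lies in the compact set $J(\gamma(a),\gamma(b))$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) By Proposition \ref{pop:line}(i), both $\frac\pi2+T_\gamma$ and $\frac\pi2-T_\gamma$ are suprema of continuous functions, so $T_\gamma$ is both lower and upper semicontinuous. The other two claims follow from the same formulas and the reverse triangle inequality.

(ii) Define $b$ by $\eta(b)=2\eta(c)-\eta(a)$. By Proposition \ref{pop:line}(iii), $\gamma(a)\leq x$ implies $\rho_\gamma(x)\leq\eta(c)-\eta(a)$. Hence $\eta(T_\gamma(x))+\rho_\gamma(x)\leq\eta(b)$, which means $x\leq\gamma(b)$.
\end{proof}

\subsection{Every point is visible from every line}

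We first recover the diameter bound of \cite{BNR} in our setting.

\begin{pop}[Diameter bound]\label{pop:BM}
If $X$ satisfies \eqref{eq:ND}, then $\tau\leq\pi$.
\end{pop}
\begin{proof}
Otherwise, parametrizing part of a long realizer by $\tau$-arclength, we find $\eps\in(0,1)$ and a continuous $\sigma:[-\frac\pi2-\eps,\frac\pi2]\to X$ with $\tau(\sigma(s),\sigma(t))=t-s$ for $s<t$. Put
\[
x=\sigma(-\hp-\eps),\qquad m=\sigma(\hp-\eps),\qquad z=\sigma(\hp),
\]
and let $p$ be the point given by \eqref{eq:ND} for $\sigma(-1)\ll\sigma(0)$.

Proposition \ref{pop:line}(i) for the line $\sigma(\cdot-\eps)|_B$ gives $\tau(x,p)+\tau(p,m)=\pi$. Now let $T,\rho$ be the numbers attached to $p$ by the line $\sigma|_B$. We have $\rho>0$, since $\rho=0$ would give $\tau(\sigma(-1),p)+\tau(p,\sigma(0))=1$. Therefore
\[
\tau(p,m)=\ell_\rho(T,\hp-\eps)<\hp-\eps-T=\tau(p,z)-\eps .
\]
This leads to the contradiction $\pi+\eps=\tau(x,z)\geq\tau(x,p)+\tau(p,z)>\pi+\eps$.
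\end{proof}

\emph{From now on we assume in addition that $X$ is connected, contains a line, and satisfies $\tau\leq\pi$.}

\begin{pop}\label{pop:global}
Every line $\gamma$ satisfies $I(\gamma)=X$, and $T:=T_\gamma$ does not depend on $\gamma$.
\end{pop}
\begin{proof}
Let $q\in I^+(\gamma)$, say $\gamma(a)\ll q$. Choose $q^+\gg q$ and put $c=\frac\pi2-\tau(q,q^+)$. Then $c\in B$, because $0<\tau(q,q^+)<\tau(\gamma(a),q^+)\leq\pi$. If $x\in I(\gamma)$ and $x\leq q$, then for $s$ near $-\frac\pi2$,
\[
\tau(\gamma(s),x)+\tau(q,q^+)\leq\tau(\gamma(s),q^+)\leq\pi ,
\]
so $T_\gamma(x)\leq c$. Take $b$ as in Corollary \ref{cor:T}(ii), and let $\sigma$ be a causal curve from $\gamma(a)$ to $q$. It lies in $I^+(\gamma)$. So a point of $\sigma$ belongs to the open set $I^-(\gamma)$ if and only if it belongs to the closed set $J(\gamma(a),\gamma(b))$. The initial point does, hence all points do, and $q\in I^-(\gamma)$.

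Together with the time-reversed statement, this shows that $U=I(\gamma)$ equals both $I^+(\gamma)$ and $I^-(\gamma)$. Thus $U$ is open, non-empty, and contains $I^\pm(U)$. If $q\in\overline U$ and $q^+\gg q$, then the neighbourhood $I^-(q^+)$ of $q$ meets $U$. Hence $q^+\in U$, and then $q\in U$. By connectedness, $U=X$.

Finally, $\tau(x,p)\leq T_\gamma(p)-T_\gamma(x)<T_\gamma(p)+\frac\pi2$ whenever $x\leq p$. With Proposition \ref{pop:line}(i) this gives
\[
T_\gamma(p)+\hp=\sup_{x\in X}\tau(x,p),
\]
and the right-hand side does not involve $\gamma$.
\end{proof}

Thus $T+\frac\pi2$ is the cosmological time of $X$ in the sense of \cite{AGHtime}.

\subsection{Existence of lines}

\begin{pop}\label{pop:exist}
Every point of $X$ lies on a line.
\end{pop}
\begin{proof}
For $x\leq y$ put $\delta(x,y)=T(y)-T(x)-\tau(x,y)\geq0$. For $x\leq y\leq z$ we have $\delta(x,z)\leq\delta(x,y)+\delta(y,z)$, with equality if the three points lie on a realizer.

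We claim that for all $p\in X$ and $c\in(T(p),\frac\pi2)$ there is $q\gg p$ with $T(q)=c$ and $\delta(p,q)=0$. Fix a line $\gamma$ and a parameter $a$ with $\gamma(a)\ll p$. Take $s_n\to\frac\pi2$ with $s_n>c$ and $p\ll\gamma(s_n)$. By continuity of $T$, a realizer from $p$ to $\gamma(s_n)$ contains a point $q_n$ with $T(q_n)=c$. By Proposition \ref{pop:line}(i),
\[
0\leq\delta(p,q_n)\leq\delta(p,\gamma(s_n))=s_n-T(p)-\tau(p,\gamma(s_n))\longrightarrow0 .
\]
By Corollary \ref{cor:T}(ii), the $q_n$ have an accumulation point $q$. It satisfies $T(q)=c$ and $\tau(p,q)=c-T(p)>0$, which proves the claim.

Now let $p_0\in X$. Repeated use of the claim and its time reversal gives points $(p_k)_{k\in\mathbb Z}$ with $p_k\ll p_{k+1}$, $\delta(p_k,p_{k+1})=0$, and $T(p_k)\to\pm\frac\pi2$ as $k\to\pm\infty$. Join consecutive points by realizers, which are timelike. Then $\delta$ vanishes along each of them by additivity, and along their concatenation by subadditivity. The function $T$ is continuous and strictly increasing along the concatenation, with range $B$. Taking $T$ as the parameter, we obtain a line through $p_0$.
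\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $S$ be the set of all lines in $X$.

\begin{pop}[Two lines]\label{pop:two}
There is a metric $d_S$ on $S$ such that, for all $\alpha,\beta\in S$ and $s,t\in B$,
\begin{equation}\label{eq:two}
\begin{gathered}
\tau(\alpha(s),\beta(t))=\ell_{d_S(\alpha,\beta)}(s,t),\\
\alpha(s)\leq\beta(t)\iff\eta(t)-\eta(s)\geq d_S(\alpha,\beta).
\end{gathered}
\end{equation}
\end{pop}
\begin{proof}
By Proposition \ref{pop:global}, we may apply Proposition \ref{pop:line} to the line $\beta$ and the point $\alpha(s)$, and also to the line $\alpha$ and the point $\beta(t)$. Since $T(\alpha(s))=s$ and $T(\beta(t))=t$, this gives
\[
\ell_{\rho_\beta(\alpha(s))}(s,t)=\tau(\alpha(s),\beta(t))=\ell_{\rho_\alpha(\beta(t))}(s,t).
\]
Hence $\rho_\beta(\alpha(s))=\rho_\alpha(\beta(t))$ whenever $\alpha(s)\ll\beta(t)$. Any two points of $\alpha$ lie in the timelike past of a common point of $\beta$, because $I^-(\beta)=X$. So $\rho_\beta\circ\alpha$ is constant, and we call its value $d_S(\alpha,\beta)$. The same identity shows that $d_S$ is symmetric, and \eqref{eq:two} is now Proposition \ref{pop:line}(ii) and (iii).

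By \eqref{eq:two}, $d_S(\alpha,\beta)=0$ holds exactly if $\alpha(s)\leq\beta(s)\leq\alpha(s)$ for all $s$, that is, if $\alpha=\beta$. Given $\alpha,\beta,\zeta\in S$, define $s,t\in B$ by $\eta(s)=-d_S(\alpha,\beta)$ and $\eta(t)=d_S(\beta,\zeta)$. Then $\alpha(s)\leq\beta(0)\leq\zeta(t)$, so
\[
d_S(\alpha,\zeta)\leq\eta(t)-\eta(s)=d_S(\alpha,\beta)+d_S(\beta,\zeta).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
Suppose that $X$ is a connected, globally hyperbolic, regularly localizable Lorentzian length space which satisfies \eqref{eq:ND} and has global timelike curvature bounded below by $-1$. Let $\gamma:(-\frac\pi2,\frac\pi2)\to X$ be a distance realizer parametrized by $\tau$-arclength.

Then $I(\gamma)=X$, and for some proper, strictly intrinsic metric space $S$ there is a homeomorphism $f:(-\frac\pi2,\frac\pi2)\times_{\cos}S\to X$ preserving $\tau$ and $\leq$. This warped product is itself a path-connected, globally hyperbolic, regularly localizable Lorentzian length space.
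\end{thm}
\begin{proof}
By Proposition \ref{pop:BM} we have $\tau\leq\pi$, so all the results above apply. In particular $I(\gamma)=X$. Let $(S,d_S)$ be the space of lines, put $W=B\times_{\cos}S$, and define
\[
f:W\to X,\qquad f(s,\alpha)=\alpha(s).
\]
By \eqref{eq:two}, $f$ preserves $\tau$, and $v\leq w$ if and only if $f(v)\leq f(w)$. As $\leq$ is antisymmetric on $W$, the map $f$ is injective. It is surjective by Proposition \ref{pop:exist}. In particular, diamonds correspond to diamonds under $f$.

\emph{$f$ is a homeomorphism.} For $s_1<s<s_2$, the diamond $J=J((s_1,\alpha),(s_2,\alpha))$ is a neighbourhood of $(s,\alpha)$. Its points $(t,\beta)$ satisfy $s_1\leq t\leq s_2$ and $d_S(\alpha,\beta)\leq\eta(s_2)-\eta(s_1)$, so these diamonds form a neighbourhood basis. The image $f(J)=J(\alpha(s_1),\alpha(s_2))$ is a compact neighbourhood of $\alpha(s)$. Hence $f^{-1}$ is continuous. Being a continuous bijection from the compact set $f(J)$ onto $J$, it has a continuous inverse there. So $f$ is continuous as well. Consequently, $W$ is a Lorentzian pre-length space with continuous $\tau$ and compact causal diamonds.

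\emph{$S$ is proper and strictly intrinsic.} Let $\alpha\in S$ and $R=\eta(s)>0$. The closed $R$-ball about $\alpha$ is the slice $t=0$ of the diamond $J((-s,\alpha),(s,\alpha))$, so it is compact. If $d_S(\alpha,\beta)=R$, then $\alpha(0)<\beta(s)$. Pull back a causal curve between these points by $f$, and project it to $S$. By Definition \ref{def:warped}, the result is a curve from $\alpha$ to $\beta$ of length at most $\eta(s)-\eta(0)=R$. It follows also that $W$ is path-connected.

\emph{The remaining axioms for $W$.} The relation $\leq$ on $W$ is closed by its definition. With $h(t,\alpha)=g(t)+\eta(t)$ we have
\[
D(v,w)\leq h(w)-h(v)\qquad\text{for all }v\leq w .
\]
So causal curves in a compact subset of $W$ have uniformly bounded $D$-length. Moreover, the pull-back of a realizer in $X$ becomes $1$-Lipschitz when parametrized by $h$, and is then a realizer in $W$. Thus any $v<w$ are joined by a realizer, which is timelike if $v\ll w$.

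It remains to see that timelike diamonds in $W$ are regular localizing neighbourhoods. They are open, relatively compact and causally convex, and they cover $W$. This gives (L1) and (L3), with $\tau$ as the local time separation. The curves $s\mapsto(s,\alpha)$ give (L2). For (L4), let $v\ll w$. A causal curve from $v$ to $w$ with a null segment from $v'$ to $w'\neq v'$ has $\tau$-length at most $\tau(v,v')+\tau(w',w)$. If this were equal to $\tau(v,w)$, then joining $f(v),f(v'),f(w'),f(w)$ by realizers would give a realizer in $X$ from $f(v)$ to $f(w)$ which is not timelike. This contradicts Proposition \ref{pop:basic}.
\end{proof}

\begin{rem}
Condition \eqref{eq:ND} was used only to obtain $\tau\leq\pi$. Without it, $I(\gamma)=X$ can fail, as $X=\R$ with $\tau(x,y)=\max\{y-x,0\}$ shows. However, $I(\gamma)$ is always open, connected and causally convex, and $\tau<\pi$ on it. The proof therefore applies to $I(\gamma)$ in place of $X$. It shows that $I(\gamma)$ is a warped product as in the theorem, which is the local splitting of \cite[Prop.\ 5.4]{Beran}, again without prolongation or properness.
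\end{rem}

\begin{thebibliography}{99}

\bibitem{AB}
S.~Alexander and R.~Bishop.
A cone splitting theorem for Alexandrov spaces.
\emph{Pacific J.\ Math.} 218, 2005.

\bibitem{AGKS}
S.~Alexander, M.~Graf, M.~Kunzinger and C.~S\"amann.
Generalized cones as Lorentzian length spaces: causality, curvature, and singularity theorems.
\emph{Comm.\ Anal.\ Geom.} 31, 2023. arXiv:1909.09575.

\bibitem{AGH}
L.~Andersson, G.~J.~Galloway and R.~Howard.
A strong maximum principle for weak solutions of quasi-linear elliptic equations with applications to Lorentzian and Riemannian geometry.
\emph{Comm.\ Pure Appl.\ Math.} 51, 1998. arXiv:dg-ga/9707015.

\bibitem{AGHtime}
L.~Andersson, G.~J.~Galloway and R.~Howard.
The cosmological time function.
\emph{Classical Quantum Gravity} 15, 1998.

\bibitem{Beran}
T.~Beran.
A Bonnet--Myers rigidity theorem for globally hyperbolic Lorentzian length spaces.
\emph{Proc.\ Roy.\ Soc.\ Edinburgh Sect.\ A}, published online 2025. arXiv:2401.17017.

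\bibitem{BKR}
T.~Beran, M.~Kunzinger and F.~Rott.
On curvature bounds in Lorentzian length spaces.
\emph{J.\ Lond.\ Math.\ Soc.} 110, 2024. arXiv:2309.12062.

\bibitem{BNR}
T.~Beran, L.~Napper and F.~Rott.
Alexandrov's Patchwork and the Bonnet--Myers theorem for Lorentzian length spaces.
\emph{Trans.\ Amer.\ Math.\ Soc.} 378, 2025. arXiv:2302.11615.

\bibitem{BORS}
T.~Beran, A.~Ohanyan, F.~Rott and D.~A.~Solis.
The splitting theorem for globally hyperbolic Lorentzian length spaces with non-negative timelike curvature.
\emph{Lett.\ Math.\ Phys.} 113, 2023. arXiv:2209.14724.

\bibitem{BBI}
D.~Burago, Y.~Burago and S.~Ivanov.
\emph{A course in metric geometry}.
American Mathematical Society, 2001.

\bibitem{Cheng}
S.-Y.~Cheng.
Eigenvalue comparison theorems and its geometric applications.
\emph{Math.\ Z.} 143, 1975.

\bibitem{GGMOWZ}
N.~Gigli, M.~Graf, R.~J.~McCann, A.~Ohanyan, E.~Woolgar and M.~Zanardini.
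Almost-splitting of spacetimes under timelike sectional curvature bounds.
Preprint, 2026. arXiv:2610.10051.

\bibitem{KS}
M.~Kunzinger and C.~S\"amann.
Lorentzian length spaces.
\emph{Ann.\ Global Anal.\ Geom.} 54:399--447, 2018.

\end{thebibliography}
\end{document}
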